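\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\Delta}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sym}{Sym}
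\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Hom}{Hom}

\title{Uniform positivity of lambda classes for all stable families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_q$ be the determinant of the $q$-th Hodge bundle of a family of $n$-dimensional stable pairs. We show that
\[
(q-c)^{n+1}\lambda_{CM}\ \le\ (n+1)!\,\lambda_q\ \le\ (q+c)^{n+1}\lambda_{CM}\qquad\text{for all } q>c,
\]
where $c$ depends only on $n$ and on a DCC set of coefficients. The fibers may be arbitrary semi-log canonical pairs of any volume. The differences are pseudoeffective, and they are nef when $q$ clears the denominators of the boundary. Thus a single $q$ makes $\lambda_q$ ample on the normalized moduli spaces of all volumes.

For every $q\ge2$ clearing the denominators, we also give necessary and sufficient conditions for the Hodge bundle and for $\lambda_q$ to be big. Examples show that for small $q$ the klt hypothesis of Codogni, Patakfalvi and Tasin cannot be dropped, which answers a question of theirs. As applications, we remove that hypothesis from their lower bound on Chow--Mumford volumes, and we bound relative log canonical volumes from below over bases of any dimension.
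\end{abstract}

\maketitle

\section{Introduction}
\begin{center}
\emph{The ground field is algebraically closed, of characteristic zero.}
\end{center}

\subsection{Motivation}
Let $f\colon (X,\D)\to B$ be a stable family of relative dimension $n\ge1$ over a normal projective variety of dimension $d\geq 1$. Put
\[
L=K_{X/B}+\D,\qquad \E_q=f_*\O_X(\lfloor qL\rfloor),\qquad \lambda_q=\det\E_q,\qquad \lambda_{CM}=f_*(L^{n+1}).
\]
On $\overline M_g$ the class $\lambda_q$ is ample for every $q\ge 2$, whatever the genus. In higher dimension, $\lambda_{CM}$ is ample on the moduli space \cite{PX}, and so is $\lambda_q$ for $q$ sufficiently large and divisible \cite{Kol90,Fuj18,KP}. The required $q$ depends on the moduli space, and in particular on the volume of the fibers.

Extending work of Esnault and Viehweg \cite{EV}, Codogni, Patakfalvi and Tasin proved the following effective statement \cite[Theorem 1.1]{CPT}. Suppose that $q\ge2$, that $q\D$ is integral and that $\E_q\neq0$. Then $\E_q$ is nef. If $f$ has maximal variation and \emph{some fiber is klt}, then $\lambda_q$ and $\E_{2q}$ are big. If the isomorphism classes of fibers are finite and \emph{all fibers are klt}, then $\lambda_q$ is ample. They ask whether the klt hypotheses are needed \cite[Remark 1.4]{CPT}. This matters because compact moduli spaces usually contain non-normal pairs.

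We show that these hypotheses can be dropped once $q$ exceeds a constant independent of the volume. They cannot be dropped for all $q\ge2$, and we identify the obstruction.

\subsection{Uniform positivity of lambda classes}

\begin{theorem}\label{thm:main}
Fix $n\ge1$ and a set $\Lambda\subset\Q\cap[0,1]$ satisfying the descending chain condition (DCC). There is an integer $c=c(n,\Lambda)$ with the following property. Let $f\colon(X,\D)\to B$ be a stable family of relative dimension $n$ over a normal projective variety, with coefficients in $\Lambda$, and let $q>c$ be an integer. Then $\E_q\ne0$, and:
\begin{enumerate}
\item {\scshape [Comparison]} The classes
\begin{equation}\label{eq:main}
(n+1)!\,\lambda_q-(q-c)^{n+1}\lambda_{CM}\quad\text{and}\quad (q+c)^{n+1}\lambda_{CM}-(n+1)!\,\lambda_q
\end{equation}
are pseudoeffective. They are nef if $q\D$ is integral.
\item {\scshape [Bigness]} $\lambda_q$ is big if and only if $f$ has maximal variation.
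\item {\scshape [Ampleness]} If $q\D$ is integral, then $\lambda_q$ is ample if and only if the isomorphism classes of fibers are finite.
\end{enumerate}
\end{theorem}

Part (2) assumes neither a klt fiber nor the integrality of $q\D$. Part (1) says that the Knudsen--Mumford limit $(n+1)!\,\lambda_q/q^{n+1}\to\lambda_{CM}$ is uniform over all volumes. Upper bounds for $\lambda_q$ in terms of $\lambda_{CM}$ are slope inequalities, for which see \cite{CTV}. The main point here is the lower bound.

The constant is explicit in terms of pluricanonical maps. Suppose that $q\D$ is integral and that $|\lfloor mL\rfloor|$ is generically finite on each component of each normalized fiber. Then one can take $c=nm+1$ (Theorem \ref{thm:curve}).

\subsection{Positivity of Hodge bundles for every $q\ge2$}
A \emph{stratum} of $f$ is the closure in $X$ of an irreducible component or of an lc center of the generic fiber. For a non-normal pair, the lc centers are the images of those of the normalization, whose boundary includes the conductor. A stratum $Z$ is \emph{null} if $L^{\dim Z}\cdot Z=0$. Let $\E_q^+\subset\E_q$ be the subsheaf of sections vanishing on all null strata.

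\begin{theorem}\label{thm:small}
Let $f\colon(X,\D)\to B$ be a stable family over a normal projective variety. Let $q\ge2$ be such that $q\D$ is integral and $r=\rk\E_q>0$.
\begin{enumerate}
\item $\E_q$ is big if and only if $\E_q^+=\E_q$.
\item $\lambda_q$ is big if $\E_q^+\ne0$. In general, let $s_1,\dots,s_r$ be a basis of the generic fiber of $\E_q$. Then $\lambda_q$ is big if and only if $\det(s_i(x_j))$ vanishes on every null stratum of the $r$-th fiber power of $f$.
\item If $B$ is a curve, then $\E_q^+$ is ample or zero, and $\E_q/\E_q^+$ is nef of degree zero. In particular, $\deg\lambda_q>0$ if and only if $\E_q^+\ne0$.
\item If $f$ has maximal variation and some fiber is klt, then $\E_q$ is big. If the isomorphism classes are finite and all fibers are klt, then $\E_q$ is ample.
\end{enumerate}
\end{theorem}

Part (4) has the hypotheses of \cite[Theorem 1.1]{CPT}, and its conclusion concerns $\E_q$ itself rather than $\lambda_q$ or $\E_{2q}$. Over a curve it is contained in \cite[Corollary 1.3]{CPT}. The determinant in (2) is the one defining the Berman--Gibbs--Viehweg divisor of \cite[Section 5]{CPT}.

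\begin{remark}[Sharpness]
It was known that $\E_q$ need not be ample when the general fiber is only lc \cite[Example 7.5]{KP}. Section \ref{s:examples} shows that even its determinant can be trivial.
\begin{itemize}
\item For every $q\ge2$ there is a stable family of surfaces over $\P^1$, of maximal variation and with log smooth general fiber, such that $q\D$ is integral and $\E_q\cong\O^{\oplus4}$. So $c$ has to depend on $\Lambda$.
\item For every even $n$ there is a family of maximal variation with reduced boundary such that $\deg\lambda_q=0$ for all $q\le n/2$. So $c$ has to depend on $n$.
\item In Theorem \ref{thm:curve}, the condition $q>nm+1$ cannot be weakened to $q\ge(n-1)m$.
\end{itemize}
\end{remark}

\subsection{Consequences for moduli spaces and volumes}

\begin{corollary}\label{cor:moduli}
Let $I\subset\Q\cap[0,1]$ be finite and closed under sums that are at most $1$. Let $q>c(n,I)$ satisfy $qI\subset\Z$. Then, for every volume $v$, the class $\lambda_q$ is ample on the normalization of the coarse moduli space $M_{n,v,I}$ of stable pairs.
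\end{corollary}

\begin{corollary}\label{cor:volume}
For $n$ and $\Lambda$ as in Theorem \ref{thm:main} there is $\delta=\delta(n,\Lambda)>0$ such that, for every family as in that theorem, with $d=\dim B$:
\begin{enumerate}
\item if $f$ has maximal variation, then $\lambda_{CM}^d\ge\delta^d$;
\item if $(K_{X/B}+\D)^{n+d}>0$, then $(K_{X/B}+\D)^{n+d}\ge\delta^{n+d}$.
\end{enumerate}
\end{corollary}

For families with a klt fiber, (1) is \cite[Theorem 1.5]{CPT}. The problem of proving (2) for $d>1$ is raised in \cite[Section 2.2]{CPT}. When the volume of the fibers is fixed, discreteness results for such volumes are proved in \cite{HJLL}. The positivity hypothesis in (2) is analyzed in \cite{Ale26}.

\subsection{Methods of proof}
Both theorems are reduced to families over curves. For Theorem \ref{thm:main}, we encode the Harder--Narasimhan filtrations of the Hodge bundles in the filtered Okounkov body of Boucksom and Chen \cite{BC}. Its volume is $\deg\lambda_{CM}/(n+1)!$. Sections give lattice points of its slices, which yields the upper bound; see \cite{Che15} for earlier explicit upper bounds of Hilbert--Samuel type. Conversely, every interior lattice point comes from an adjoint form (Lemma \ref{lem:lattice}), as it does on a toric variety, and semipositivity bounds the slope of that form. Adjoint forms vanish on the conductor, so they descend to non-normal fibers. Effective birationality \cite{HMX} puts a unit cube in a bounded multiple of the body, and the classical packing and covering argument then counts the lattice points.

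For Theorem \ref{thm:small}, we resolve the augmented base locus of $L$ and apply the vanishing theorem for simple normal crossing pairs. The reduction to such pairs follows \cite{Fuj18} and \cite[Section 3.4]{CPT}. Nakamaye's theorem turns the resulting inequalities on curves into bigness.

\section{Notation and preliminary results}

We use the conventions of \cite[Section 2]{CPT} and \cite{Kol23} for stable families. Throughout, $T$ is a smooth projective curve with generic point $\eta$ and function field $\K$, and $F$ is the class of a fiber over $T$. Projective bundles parametrize quotients. A vector bundle $\V\neq0$ is \emph{big} if $\Sym^a\V\otimes\O(-H)$ is generically globally generated for some $a>0$ and some ample $H$. A Weil $\Q$-divisor is \emph{pseudoeffective} if adding any ample $\Q$-divisor makes it big. A section of $\O_X(qL)$ \emph{vanishes} on a subvariety if a power of it does, viewed as a section of a line bundle.

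\subsection{Hodge bundles}
\begin{theorem}\label{thm:known}
Let $f\colon(X,\D)\to B$ be a stable family over a normal projective variety.
\begin{enumerate}
\item $L$ and $\lambda_{CM}$ are nef and commute with base change. The class $\lambda_{CM}$ is big exactly when $f$ has maximal variation, and ample exactly when the isomorphism classes are finite. If $f$ has maximal variation and normal general fiber, then $L$ is big \cite{Fuj18,PX}.
\item If $q\D$ is integral, then $\E_q$ is a nef vector bundle and commutes with base change to normal varieties. For every $q$, it commutes with finite base change between smooth curves \cite[Theorem 1.1, Propositions 3.3 and 3.6]{CPT}.
\item Let $g\colon(Y,\Gamma)\to T$ be a projective family with $Y$ demi-normal, $K_Y+\Gamma$ $\Q$-Cartier and slc general fiber. Then $g_*\O_Y(\lfloor q(K_{Y/T}+\Gamma)\rfloor)$ is nef for all $q\ge1$ \cite[Theorem 3.18]{CPT}.
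\end{enumerate}
\end{theorem}

Since $L$ is nef and $f$-ample, $L+f^*H$ is ample for every ample $\Q$-divisor $H$ on $B$.

\subsection{Uniform constants}\label{ss:constants}
Fix $n$ and a DCC set $\Lambda\ni1$. By \cite[Theorem 1.3]{HMX} and \cite[Theorem 8.1]{BZ}, there are an integer $m>0$ and a rational number $0<e<1$ with the following property. If $(Z,\Gamma)$ is an $n$-dimensional projective lc pair with coefficients in $\Lambda$ and $K_Z+\Gamma$ big, then $|\lfloor m(K_Z+\Gamma)\rfloor|$ is birational and $K_Z+e\Gamma$ is big.

Choose an integer $p_0$ with $p_0(1-e)\gamma\ge4$ for all $0\ne\gamma\in\Lambda$, and put $\Gamma^-=(\lfloor p_0\Gamma\rfloor-\Gamma_{\rm red})/p_0$. Then
\begin{equation}\label{eq:minus}
\tfrac{1+e}{2}\,\Gamma\le\Gamma^-\le\Gamma-\tfrac1{p_0}\Gamma_{\rm red}.
\end{equation}
Applying \cite{HMX} again gives a multiple $l=l(n,\Lambda)$ of $p_0$ such that $H^0(Z,l(K_Z+\Gamma^-))\ne0$ for all such pairs with $Z$ $\Q$-factorial.

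\subsection{Slopes}
For a vector bundle $\V$ on $T$, let $\V^{\ge t}$ be the largest subbundle whose Harder--Narasimhan slopes are all at least $t$. This filtration is respected by homomorphisms and by tensor products. The bundle $\V$ is nef (resp.\ ample) if and only if its slopes are non-negative (resp.\ positive). If $\V$ is nef, then
\begin{equation}\label{eq:deg}
\deg\V=\int_0^\infty\rk\V^{\ge t}\,dt,
\end{equation}
and every subsheaf of $\V$ has degree at most $\deg\V$.

\begin{lemma}\label{lem:semipos}
Let $g\colon Y\to T$ be a fibration with $Y$ smooth and projective. Let $D$ be a $\Q$-divisor with snc support which is big on $Y_\eta$. If $D-tF$ is nef, then all slopes of $g_*\O_Y(K_{Y/T}+\lceil D\rceil)$ are at least $t$.
\end{lemma}

\begin{proof}
It suffices to prove the bound for each rational $t'<t$. Take a finite cover of $T$ whose degree clears the denominator of $t'$, branched only at points over which $(Y,\Supp D)$ is log smooth. The hypotheses and the direct image are compatible with this base change, and slopes are multiplied by its degree. After twisting, we may therefore assume that $t'=0$, so that $D$ is nef and big. Then $\lceil D\rceil-\Gamma$ is ample for some klt boundary $\Gamma$ on $Y$. Under this condition $g_*\O_Y(K_{Y/T}+\lceil D\rceil)$ is nef, by the usual semipositivity theorem for klt pairs \cite[Proposition 6.4]{CP}.
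\end{proof}

\subsection{Null loci}
Let $N$ be a nef $\Q$-Cartier divisor on a projective scheme. Let $\Null(N)$ be the union of the integral subvarieties $Z$ with $N^{\dim Z}\cdot Z=0$. Nakamaye's theorem, in the form of \cite[Theorem 1.4]{Bir}, says that $\Null(N)$ is the stable base locus of $N-\varepsilon A$, for $A$ ample and $0<\varepsilon\ll1$. The restriction of $N$ to an irreducible component of $\Null(N)$ is not big.

\begin{lemma}\label{lem:big}
Let $\pi\colon Z\to B$ be a surjective morphism of integral projective varieties. Let $N$ be nef and $\pi$-ample, and let $H$ be an ample $\Q$-divisor on $B$. If $N\cdot C\ge\pi^*H\cdot C$ for all curves $C$ meeting a fixed dense open subset of $Z$, then $N$ is big.
\end{lemma}

\begin{proof}
By \cite{BDPP}, applied on a resolution, $N-\pi^*H$ is pseudoeffective. Moreover $N+\pi^*H$ is ample.
\end{proof}

\section{Adjoint forms with prescribed valuation}\label{s:lattice}

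Let $Z$ be an integral projective variety of dimension $n$ over a field $\K$ of characteristic zero. Let $z_1,\dots,z_n$ be local coordinates at a smooth $\K$-point. Taking the lexicographically smallest exponent in a power series expansion defines a valuation $\nu\colon\K(Z)^*\to\Z^n$. On a finite-dimensional subspace $V\subset\K(Z)$ it takes exactly $\dim V$ values \cite{LM}. For rational $n$-forms we set
\[
\nu\Big(\varphi\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}\Big)=\nu(\varphi).
\]

Let $s_0,\dots,s_N\in\K(Z)^*$ and $\rho\in\Q_{>0}$. We consider the rational $n$-forms $\omega$ such that
\begin{equation}\label{eq:adjoint}
\ord_E(\omega)+1>\rho\min_j\ord_E(s_j)\quad\text{for every prime divisor $E$ over $Z$.}
\end{equation}
Here $\ord_E(\omega)$ is computed on a model on which $E$ is a divisor. Let $Y$ be a smooth projective model on which $(s_0:\dots:s_N)$ is a morphism and $M=-\min_j\Div(s_j)$ has snc support. Then \eqref{eq:adjoint} says that $\omega\in H^0(Y,K_Y+\lceil\rho M\rceil)$. Indeed, it is enough to test the divisors on $Y$, because $(Y,\lceil\rho M\rceil-\rho M)$ is klt.

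\begin{lemma}\label{lem:lattice}
Let $a\in\Z^n$ be an interior point of $\rho\cdot\conv(\nu(s_0),\dots,\nu(s_N))\subset\R^n$. Then there is a form $\omega$ satisfying \eqref{eq:adjoint} with $\nu(\omega)=a$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ take $\omega=1$. For $n\ge1$, write $a=(a_1,a')$, and let $S$ be the divisor $z_1=0$ through the chosen point. The first coordinate of $\nu$ is $\ord_S$.

The slice of $\conv(\nu(s_j))$ with first coordinate $a_1/\rho$ is a rational polytope of dimension $n-1$, with $a/\rho$ in its relative interior. For a sufficiently divisible $h$, its vertices have the form $\nu(u_i)/h$, $i\ge1$, where the $u_i$ are monomials of degree $h$ in the $s_j$. In particular $b=ha_1/\rho$ is an integer. Since $a$ is interior, some $s_j$ has $\ord_S(s_j)>a_1/\rho$; put $u_0=s_j^h$. Set $w_i=u_i/z_1^b$. Then $w_0$ vanishes along $S$, and the other $w_i$ are units at the generic point of $S$.

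Choose a smooth projective model $Y$ containing $S$ as a divisor, on which the maps given by $(s_j)$ and by $(w_i)$ are morphisms. We also require the divisors of $z_1$ and of the $s_j$ to be supported on an snc divisor. The divisor $M'=-\min_i\Div(w_i)$ is free, and $S$ is not one of its components. The $\nu(w_i)$ span $\R^n$ affinely, so $n$ of the ratios of the $w_i$ are algebraically independent. Hence $M'$ is big. Moreover $M'|_S=-\min_{i\ge1}\Div(w_i|_S)$.

Apply the induction hypothesis to the functions $w_i|_S$, $i\geq1$, and the number $\rho/h$. It gives a section $\omega_S$ of $K_S+\lceil\frac\rho hM'|_S\rceil$ with valuation $a'$. By Kawamata--Viehweg vanishing, the residue map
\[
H^0\big(Y,K_Y+S+\lceil\tfrac\rho hM'\rceil\big)\longrightarrow H^0\big(S,K_S+\lceil\tfrac\rho hM'|_S\rceil\big)
\]
is surjective. Lift $\omega_S$ to $\omega'$ and put $\omega=z_1^{a_1}\omega'$. Then $\nu(\omega)=a$. For a prime divisor $E\ne S$ on $Y$,
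\[
\ord_E(\omega)+1>a_1\ord_E(z_1)+\tfrac\rho h\min_i\ord_E(w_i)=\tfrac\rho h\min_i\ord_E(u_i)\ge\rho\min_j\ord_E(s_j).
\]
Finally $\ord_S(\omega)+1=a_1>\rho\min_j\ord_S(s_j)$, again because $a$ is interior.
\end{proof}

\section{Bounds on the degree of the Hodge bundles}

In this section $f\colon(X,\D)\to T$ is a stable family over a curve. We call $m\in\Q_{>0}$ \emph{admissible} if, on each component $Z$ of the normalized geometric generic fiber,
\[
mL|_Z\sim_\Q A+E,
\]
where $E\ge0$ and $A$ is an effective integral divisor such that $|A|$ defines a generically finite rational map. For instance, an integer $m$ is admissible if $|\lfloor mL|_Z\rfloor|$ is generically finite for every $Z$.

\subsection{Normal total space}\label{ss:normal}
Assume that $Z=X_\eta$ is normal and geometrically integral, that $m$ is admissible, and that the above decomposition is defined over $\K$. Choose $n$ algebraically independent functions in $H^0(Z,A)$. Assume also that the map to $\mathbb A^n$ which they define is \'etale at some smooth $\K$-point. Subtracting constants gives local coordinates $z_1,\dots,z_n\in H^0(Z,A)$ there. Let $\nu$ be the associated valuation.

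For a log resolution $\pi\colon Y\to X$, with $g=f\circ\pi$, and an integer $k\ge1$, put
\[
\A_k=g_*\O_Y(K_{Y/T}+\lceil k\pi^*L\rceil)\ \subset\ f_*\O_X\big((k+1)K_{X/T}+\lceil k\D\rceil\big).
\]
This bundle does not depend on $\pi$, and it is nef by Lemma \ref{lem:semipos}.

\begin{proposition}\label{prop:normal}
In this situation:
\begin{enumerate}
\item $(n+1)!\deg\E_q\le(q+nm)^{n+1}L^{n+1}$ for every $q\ge1$;
\item $\A_k\ne0$ and $(n+1)!\deg\A_k\ge(k-nm)^{n+1}L^{n+1}$ for every $k>nm$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the convex body.}
Fix a divisor representing $K_{X/T}$, so that $R_p=(\E_p)_\eta$ is a subspace of $\K(Z)$. The subspaces $R_p^{\ge t}=(\E_p^{\ge t})_\eta$ form a multiplicative filtration, which is linearly bounded \cite{Che10}. We have $R_p^{\ge0}=R_p$ because $\E_p$ is nef. Let $P\subset\R^n\times\R_{\ge0}$ be the closure of
\[
\big\{\tfrac1p(\nu(s),t)\ :\ p\ge1,\ t\ge0,\ 0\ne s\in R_p^{\ge t}\big\}.
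\]
Taking powers of sections shows that $P$ is unchanged if we only use sufficiently divisible $p$. By \cite[Theorem 1.11 and Corollary 1.13]{BC}, $P$ is a compact convex set whose volume is the limit of $p^{-n-1}\int_0^\infty\dim R_p^{\ge t}\,dt$ over such $p$. By \eqref{eq:deg} and Riemann--Roch,
\[
\vol(P)=\lim_p\frac{\deg\E_p}{p^{n+1}}=\frac{L^{n+1}}{(n+1)!}.
\]
For $x>0$ and $t\ge0$, let $(xP)_t\subset\R^n$ be the slice of $xP$ at height $t$.

Choose a sufficiently divisible $b$ and a function $\varphi$ with $\Div(\varphi)+bmL|_Z=b(A+E)$. Then $\varphi,\varphi z_1^b,\dots,\varphi z_n^b$ lie in $R_{bm}=R_{bm}^{\ge0}$. So $(mP)_0$ contains a translate of the standard simplex, and $(nmP)_0$ contains a translate $C$ of $[0,1]^n$. By convexity,
\begin{equation}\label{eq:cube}
(xP)_t+C\subset\big((x+nm)P\big)_t\qquad\text{for all } x>0,\ t\ge0.
\end{equation}

\emph{Step 2: the upper bound.}
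The valuations of the elements of $R_q^{\ge t}$ are lattice points $a\in(qP)_t$. The cubes $a+C$ have disjoint interiors, so \eqref{eq:cube} gives
\[
\rk\E_q^{\ge t}\le\vol\big((q+nm)P\big)_t.
\]
Integrating over $t\ge0$ proves (1).

\emph{Step 3: interior lattice points.}
Let $t'\ge0$ and $t<t'$. We claim that every lattice point $a$ in the interior of $(kP)_{t'}$ is the valuation of a form in $(\A_k^{\ge t})_\eta$.

Choose a simplex in $(kP)_{t'}$ with $a$ in its interior. Approximate its vertices using the definition of $P$, and take powers to reach a common degree $p$ with $pL$ Cartier. We obtain $s_0,\dots,s_n\in R_p^{\ge pt/k}$ such that $a$ is interior to $\frac kp\conv(\nu(s_j))$.

Let $\V=\E_p^{\ge pt/k}$. Choose $\pi$ so that the image of $g^*\V\to\O_Y(p\pi^*L)$ is $\O_Y(M)$, where $M\le p\pi^*L$ has snc support. The slopes of $\V$ are at least $pt/k$, so $\frac kpM-tF$ is nef. The $s_j$ are sections of $M$ on $Y_\eta$, so $M$ is big there. By Lemma \ref{lem:semipos},
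\[
g_*\O_Y\big(K_{Y/T}+\lceil\tfrac kpM\rceil\big)\subset\A_k^{\ge t}.
\]
By Lemma \ref{lem:lattice} with $\rho=k/p$, the generic fiber of the left side contains a form of valuation $a$. This proves the claim.

\emph{Step 4: the lower bound.}
For almost every $y\in((k-nm)P)_{t'}$, the interior of $y+C$ contains a lattice point $a$. By \eqref{eq:cube}, this point is interior to $(kP)_{t'}$. Thus the unit cubes $a-C$, with $a$ as in Step 3, cover almost all of $((k-nm)P)_{t'}$. Forms with distinct valuations are linearly independent, so
\[
\rk\A_k^{\ge t}\ge\vol\big((k-nm)P\big)_{t'}.
\]
The case $t'=0$ shows that $\A_k\neq0$. Now put $t'=t+\varepsilon$, integrate over $t\ge0$ using \eqref{eq:deg}, and let $\varepsilon\to0$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:curve}
Let $f\colon(X,\D)\to T$ be a stable family of relative dimension $n$, possibly with disconnected fibers.
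\begin{enumerate}
\item Let $m$ be admissible, let $q>nm+1$, and assume that $q\D$ is integral. Then $\E_q\ne0$ and
\[
(q-1-nm)^{n+1}L^{n+1}\le(n+1)!\deg\E_q\le(q+nm)^{n+1}L^{n+1}.
\]
\item Assume that the coefficients of $\D$ lie in a DCC set $\Lambda$. There is an integer $c$, depending only on $n$ and $\Lambda$, such that for all integers $q>c$ we have $\E_q\ne0$ and
\[
(q-c)^{n+1}L^{n+1}\le(n+1)!\deg\E_q\le(q+c)^{n+1}L^{n+1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In case (2), take $m$ and $l$ from Section \ref{ss:constants} for the set $\Lambda\cup\{1\}$. Then $m$ is admissible.

Let $f_i\colon(X_i,\Gamma_i)\to T$ be the components of the normalization. Here $\Gamma_i$ is the sum of the conductor $D_i$ and the transform of $\D$. These are stable families, and $L^{n+1}=\sum_i(L|_{X_i})^{n+1}$. By Theorem \ref{thm:known}, the assertions are invariant under finite base change. So we may assume that each $f_i$ is as in Section \ref{ss:normal}.

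There are inclusions
\begin{equation}\label{eq:sandwich}
\bigoplus_i(f_i)_*\O_{X_i}\big(qK_{X_i/T}+\lfloor q\Gamma_i\rfloor-D_i\big)\ \subset\ \E_q\ \subset\ \bigoplus_i\E_q(f_i).
\end{equation}
For the first one, a section vanishing on the conductor descends at the nodes, and hence everywhere by the $S_2$ property. The bundles $\E_q$ and $\E_q(f_i)$ are nef by Theorem \ref{thm:known}(3). The second inclusion and Proposition \ref{prop:normal}(1) now give $(n+1)!\deg\E_q\le(q+nm)^{n+1}L^{n+1}$ for every $q\ge1$.

If $q\D$ is integral, then $\lceil(q-1)\Gamma_i\rceil\le q\Gamma_i-D_i$. Hence $\bigoplus_i\A_{q-1}(f_i)$ is a subsheaf of the nef bundle $\E_q$. Proposition \ref{prop:normal}(2) completes the proof of (1).

For (2), put $c=nm+l+1$ and $k=q-1-l>nm$. Take a log resolution $Y$ of $(X_i,\Gamma_i)$, with its map $g\colon Y\to T$. Let $\Gamma_Y$ be the strict transform of $\Gamma_i$ plus the reduced horizontal exceptional divisor. The bundle
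\[
\mathcal U_i=g_*\O_Y\big(l(K_{Y/T}+\Gamma_Y^-)\big)
\]
is non-zero by Section \ref{ss:constants}, and nef by Theorem \ref{thm:known}(3). Since $l\ge p_0$, inequality \eqref{eq:minus} gives
\[
\lceil k\Gamma_i\rceil+l\Gamma_i^-\le(k+l)\Gamma_i\le q\Gamma_i-D_i.
\]
The left side is integral. So multiplication of sections maps $\A_k(f_i)\otimes\mathcal U_i$ to the $i$-th summand on the left of \eqref{eq:sandwich}. As $\mathcal U_i$ is nef, it maps $\A_k(f_i)^{\ge t}\otimes\mathcal U_i$ into $\E_q^{\ge t}$. Multiplication by a non-zero element of $(\mathcal U_i)_\eta$ is injective, so
\[
\rk\E_q^{\ge t}\ge\sum_i\rk\A_k(f_i)^{\ge t}\qquad\text{for all }t.
\]
We conclude by \eqref{eq:deg} and Proposition \ref{prop:normal}(2), since $k-nm=q-c$.
\end{proof}

\section{Positivity of lambda classes}

When $q\D$ is not integral, $\E_q$ need not commute with base change \cite[Example 3.5]{CPT}. The following weaker property is enough for pseudoeffectivity.

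\begin{lemma}\label{lem:bc}
Let $f\colon(X,\D)\to B$ be a stable family over a normal projective variety, and let $q\ge1$. After replacing $B$ by a suitable resolution, $\E_q$ is locally free and commutes with every base change $\tau\colon T\to B$ whose image meets a fixed dense open set $U\subset B$.
\end{lemma}

\begin{proof}
We may assume that $B$ is smooth. Let $X^\circ\subset X$ be the Gorenstein locus of $f$, with the points of $\Supp\D$ where $f$ is not smooth removed. Its complement has codimension at least two in each fiber. The sheaf $\mathcal L=\O_X(\lfloor qL\rfloor)$ is invertible on $X^\circ$.

Choose a line bundle $\mathcal H$ on $X$ with no higher cohomology on the fibers and with $\mathcal L^\vee\otimes\mathcal H$ globally generated. We get a map $\mathcal L\to\mathcal H^{\oplus N}$ which is a subbundle inclusion on $X^\circ$. The vector bundle $\mathcal G=f_*\mathcal H^{\oplus N}$ commutes with base change. By the $S_2$ property, $\E_q$ consists of the sections of $\mathcal G$ which lie in $\mathcal L$ on $X^\circ$. Hence $\E_q$ is saturated in $\mathcal G$.

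The same description holds after any base change to a smooth variety which commutes with rounding down $q\D$. This includes birational base changes. We may thus resolve the rational map from $B$ to the Grassmann bundle of $\mathcal G$ defined by $\E_q$, and assume that $\E_q$ is a subbundle.

Choose $U$ so that, over $U$, the components of $\D$ have reduced fibers without common components, and generic base change holds for $\mathcal L$ and $\E_q$. If $\tau(T)$ meets $U$, then $\tau^*\E_q$ and the Hodge bundle of $X_T\to T$ are saturated in $\tau^*\mathcal G$ and agree generically. So they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The finite sums of elements of $\Lambda$ lying in $[0,1]$ form a DCC set. It contains the coefficients of every base change of $f$ to a curve. Let $c$ be the constant of Theorem \ref{thm:curve}(2) for this set.

If $q\D$ is integral, the classes \eqref{eq:main} commute with base change to curves. They are therefore nef by Theorem \ref{thm:curve}.

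In general, pass to a resolution as in Lemma \ref{lem:bc}. There Theorem \ref{thm:curve} shows that $\E_q\ne0$ and that the classes \eqref{eq:main} are non-negative on every curve meeting $U$. They are pseudoeffective by \cite{BDPP}, and so are their pushforwards to $B$. This proves (1). Parts (2) and (3) follow from (1) and Theorem \ref{thm:known}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
The class $\lambda_q$ is $\Q$-Cartier on the normalization of $M_{n,v,I}$ by \cite[Corollary 3.4]{CPT}. Every curve there has a finite cover carrying a stable family. So $(n+1)!\lambda_q-(q-c)^{n+1}\lambda_{CM}$ is nef, while $\lambda_{CM}$ is ample \cite{PX}.
\end{proof}

\section{Positivity of Hodge bundles and null strata}

We use the following vanishing theorem \cite[Theorem 1.1]{Fuj16}. Let $(Y,\Theta)$ be a simple normal crossing pair with coefficients in $[0,1]$, where $Y$ may be reducible, and let $g\colon Y\to T$ be proper. If $N$ is Cartier and $N\sim_\Q K_Y+\Theta+g^*A$ with $A$ ample, then $H^1(T,g_*\O_Y(N))=0$. By Bertini's theorem, a semiample $\Q$-divisor may be added to the right side.

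For a prime divisor $E$ over a component of the normalization of $(X,\D)$, let $a(E)\ge0$ be its log discrepancy. For a section $s$ of $\O_X(qL)$, put $\sigma_E(s)=\ord_E(s^p)/p\in[0,\infty]$. Here $pL$ is Cartier and $s^p$ is viewed as a section of a line bundle.

\begin{proposition}\label{prop:quot}
Let $f\colon(X,\D)\to T$ be stable, and let $q\ge2$ with $q\D$ integral. Let $H$ be a $\Q$-divisor on $T$, and let $pL$ and $pH$ be Cartier. Let $\fb$ be the base ideal of a subspace of $H^0(X,p(L-f^*H))$. Suppose that $s\in(\E_q)_\eta$ and a rational number $0<\theta\le1$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] $s$ vanishes on every component of $X_\eta$ on which $\fb$ vanishes.
\item[(b)] $a(E)+\sigma_E(s)>\frac\theta p\ord_E(\fb)$ for every prime divisor $E$ over the other components of $X_\eta$ with $\ord_E(\fb)>0$.
\end{enumerate}
Then $s$ is killed by every homomorphism from $\E_q$ to a line bundle $Q$ with $\deg Q<\theta\deg H$.
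\end{proposition}

\begin{proof}
\emph{Step 1: a semi-resolution.}
We only use that $(X,\D)$ is slc and that $L$ is nef and $f$-ample. By \cite[5.23]{Kol13}, $X$ has a demi-normal double cover, \'etale in codimension one, whose components are smooth in codimension one. The bundle $\E_q$ is a direct summand of the Hodge bundle of this cover, and (a) and (b) are preserved. So we may assume that $X$ has simple normal crossings in codimension one.

Let $X'\to X$ be the demi-normal partial normalization which separates exactly those conductor components on which $\fb$ vanishes. The components of $X$ on which $\fb$ vanishes become connected components of $X'$, and we discard them. Let $D'$ be the preimage of the separated conductor components. The pullback of $L$ is $K_{X'/T}+\D'$, where $\D'$ is $D'$ plus the transform of $\D$. As in \eqref{eq:sandwich}, sections of $q(K_{X'/T}+\D')-D'$, extended by zero, descend to sections of $qL$ on $X$.

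The ideal $\fb\O_{X'}$ is trivial at the generic points of $X'$ and of its conductor. Take a semi-snc principalization $\pi\colon Y\to X'$, as in \cite[Corollary 10.57]{Kol13} and \cite[Proposition 3.15]{CPT}. It is an isomorphism over the codimension one points of $X'$, and it contracts no component of $Y$ or of its singular locus. Write
\[
\fb\O_Y=\O_Y(-G),\qquad K_{Y/T}+\D_Y=L_Y,
\]
where $L_Y$ is the pullback of $L$. Both $G$ and $\D_Y$ are supported on one semi-snc divisor. Let $g\colon Y\to T$ be the induced map.

\emph{Step 2: a subsheaf containing $s$.}
Let $S$ be the sum of the components of $\D_Y$ which have coefficient one and are not contained in $G$. Put
\[
N=qK_{Y/T}+S+\big\lceil(q-1)\D_Y-\tfrac\theta pG\big\rceil.
\]
On a semi-snc pair, being $\Q$-Cartier amounts to equality of the coefficients on the branches of each local boundary divisor \cite[Lemma 3.13]{CPT}. This is preserved by the above operations, so $S$ and $N$ are Cartier.

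The divisor $q\D'$ is integral, and the strict transform of $D'$ lies in $G$. Hence $\pi_*N\le q(K_{X'/T}+\D')-D'$, and $g_*\O_Y(N)\subset\E_q$.

We claim that $s$ lies in the generic fiber of this subsheaf. By (a), discarding components has not affected $s$. It is regular at the generic points of the singular locus of $Y_\eta$. Let $E$ be any other prime divisor of $Y_\eta$, and let $S_E$ and $G_E$ be its coefficients in $S$ and $G$. Its coefficient in $\D_Y$ is $1-a(E)$. As a rational section of $qK_{Y/T}$, the section $s$ has order $\sigma_E(s)-q(1-a(E))$ along $E$. So $s$ is a regular section of $N$ along $E$ if and only if
\[
\sigma_E(s)+a(E)+S_E>\tfrac\theta pG_E.
\]
If $G_E>0$, this follows from (b). If $G_E=0$, then $a(E)+S_E>0$. This proves the claim.

\emph{Step 3: vanishing.}
The divisor $\Theta=S+\{\frac\theta pG-(q-1)\D_Y\}$ is a boundary, and $(Y,\Theta)$ is a simple normal crossing pair. We have
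\[
N-(K_{Y/T}+\Theta)=(q-1-\theta)L_Y+\theta\big(L_Y-g^*H-\tfrac1pG\big)+\theta g^*H.
\]
The middle term is semiample, by the definition of $G$. If $\deg Q<\theta\deg H$, write $\theta H-Q\sim_\Q2A$ with $A$ ample. Since $q-1-\theta\ge0$, the divisor $(q-1-\theta)L_Y+g^*A$ is semiample too. The vanishing theorem gives
\[
H^1\big(T,g_*\O_Y(N)\otimes\omega_T\otimes Q^{-1}\big)=0.
\]
By Serre duality, $\Hom(g_*\O_Y(N),Q)=0$. Step 2 concludes the proof.
\end{proof}

\begin{proposition}\label{prop:null}
Let $f$ and $q$ be as in Theorem \ref{thm:small}, and let $\xi$ be the tautological class on $\P(\E_q)$.
\begin{enumerate}
\item $\xi$ is big on every integral subvariety of $\P(\E_q)$ which dominates $B$ and is not contained in $\P(\E_q/\E_q^+)$.
\item Every big locally free subsheaf of $\E_q$ is contained in $\E_q^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Nakamaye's theorem to $L$ and to an ample divisor of the form $L+f^*H_0$. We find an ample $\Q$-divisor $H$ on $B$ and an integer $p$, with $pL$ and $pH$ Cartier, such that the base ideal $\fb$ of $|p(L-f^*H)|$ has zero set $\Null(L)$. Let $W$ be the union of the strata contained in $\Null(L)$. Let $\E_q^W\subset\E_q$ be the subsheaf of sections vanishing on $W$.

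\emph{A uniform inequality on curves.}
Over a smooth dense open set $U\subset B$, take a simultaneous log resolution of the normalization of $(X,\D)$ and of $\fb$, leaving out the components on which $\fb$ vanishes. Let $G$ be the divisor defined by $\fb$ on it. Let $b\ge1$ be an integer bounding the coefficients of $G$, and put $\theta=1/(2b)$.

Let $\tau\colon T\to B$ have image meeting $U$, and let $s$ be in the image of $(\tau^*\E_q^W)_\eta$ in $(\tau^*\E_q)_\eta$. By Theorem \ref{thm:known}(2), $\tau^*\E_q$ is the Hodge bundle of $X_T\to T$. We check the hypotheses of Proposition \ref{prop:quot} for this family.

Condition (a) holds because the components of $X$ are strata. Let $E$ be a component of $G$ on the resolved fiber over $\eta$. If $a(E)=0$, then $E$ maps into $W$, so $\sigma_E(s)>0$. Both numbers lie in $\frac1p\Z_{\ge0}\cup\{\infty\}$, so in every case
\[
a(E)+\sigma_E(s)\ge\tfrac1p\ge\tfrac{2\theta}p\ord_E(\fb).
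\]
On a component of the resolved fiber where $s\neq0$, add $\frac{2\theta}pG$ to the crepant boundary and subtract the divisor $\sum\sigma_E(s)E$. By the last inequality, the result is bounded above by a reduced snc divisor, so it is sub-lc. Therefore $a(E)+\sigma_E(s)\ge\frac{2\theta}p\ord_E(\fb)$ for \emph{all} divisors $E$ over this fiber. This gives (b). We conclude:
\begin{equation}\label{eq:curves}
\text{if $\tau^*\E_q\to Q$ is non-zero on $\tau^*\E_q^W$, with $Q$ a line bundle, then }\deg Q\ge\theta\deg\tau^*H.
\end{equation}
This holds for every $q\ge2$ with $q\D$ integral.

\emph{Identification of $W$.}
Let $Z$ be a component of $\Null(L)$ dominating $B$, and suppose that it is not a stratum. Then $Z\not\subset W$. For $q'$ large and divisible, some local section of $\E_{q'}^W$ does not vanish on $Z$. Apply \eqref{eq:curves} to curves $T\to Z$ and to the evaluation maps $\tau^*\E_{q'}\to\O_X(q'L)|_T$. Lemma \ref{lem:big} shows that $L|_Z$ is big, a contradiction. Hence every such $Z$ is a null stratum. So $W$ is the union of the null strata, and $\E_q^W=\E_q^+$.

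Now (1) follows from Lemma \ref{lem:big}, by applying \eqref{eq:curves} to curves in the given subvariety of $\P(\E_q)$ and to the tautological quotient.

(2) Let $\V\subset\E_q$ be big. Suppose that an element $s$ of its generic fiber does not vanish on a stratum $Z$. Choose an ample divisor $H_0$ and an integer $j$ such that $jqL$ is Cartier and $\Sym^j\V\otimes\O(-H_0)$ is generically globally generated. Then $s^j$ is a linear combination, over the function field of $B$, of global sections of $jqL-f^*H_0$. One of these does not vanish on $Z$. Since $L+f^*H_0$ is ample, $L|_Z$ is big. So $Z$ is not null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
(1) Necessity is Proposition \ref{prop:null}(2). Conversely, let $\E_q^+=\E_q$. Then $\Null(\xi)$ does not dominate $B$. Fix a very ample divisor $H_0$ on $B$. By Nakamaye's theorem, for some $j$ the sections of $\Sym^j\E_q\otimes\O(-H_0)$ have no common zero on the generic fiber of $\P(\E_q)\to B$. The generic fiber of $\Sym\E_q$ is then a finite module over the subalgebra they generate. Its finitely many homogeneous generators extend to global sections after a fixed twist by a multiple of $H_0$. Hence $\Sym^N\E_q\otimes\O(-H_0)$ is generically globally generated for $N\gg0$.

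(2) If $\E_q^+\ne0$, then $\xi$ is big. The difference between $c_1^d$ and the Segre class computing $\xi^{d+r-1}$ is a non-negative combination of Schur polynomials. These are non-negative on nef bundles \cite[Theorem 8.2.1]{Laz}. So $\lambda_q^d\ge\xi^{d+r-1}>0$.

The fiber power $f^{(r)}$ is a stable family \cite[Proposition 2.12]{BHPS}, with $q$-th Hodge bundle $\E_q^{\otimes r}$. The section $\det(s_i(x_j))$ generically spans the subsheaf $\lambda_q\subset\E_q^{\otimes r}$. If $\lambda_q$ is big, this section vanishes on the null strata of $f^{(r)}$ by Proposition \ref{prop:null}(2). Conversely, if it vanishes there, the previous paragraph applies to $f^{(r)}$. So $\det(\E_q^{\otimes r})$, a positive multiple of $\lambda_q$, is big.

(3) Let $\V\subset\E_q$ be the part of the Harder--Narasimhan filtration with positive slopes. It is ample or zero, and $\E_q/\V$ is nef of degree zero. Proposition \ref{prop:null}(2) gives $\V\subset\E_q^+$. If $\V\ne\E_q$, then $\xi$ is not big on $\P(\E_q/\V)$, so Proposition \ref{prop:null}(1) gives $\E_q^+\subset\V$.

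(4) If some fiber is klt, then so is the generic fiber, and $X$ is the only stratum. When the variation is maximal, $X$ is not null by Theorem \ref{thm:known}(1). So $\E_q^+=\E_q$, and $\E_q$ is big.

Under the second set of hypotheses, the same holds over the normalization of every positive-dimensional subvariety of $B$. By Proposition \ref{prop:null}(1) and relative ampleness, the nef class $\xi$ is big on every subvariety of $\P(\E_q)$. It is ample by the Nakai--Moishezon criterion.
\end{proof}

\section{Lower bounds on volumes}

\begin{proof}[Proof of Corollary \ref{cor:volume}]
We first reduce to finitely many coefficients by lowering the boundary, as in the proof of \cite[Theorem 8.1]{CPT}. We may assume that $B$ is smooth and $1\in\Lambda$. Over a smooth base, a family is locally stable if and only if the pair remains slc after adding the pullback of any reduced snc divisor of the base. Moreover its lc centers dominate the base, and its relative canonical model is stable \cite[4.54--4.57]{Kol23}. In this proof we allow disconnected fibers. The Stein factorization is \'etale over $B$, so Theorem \ref{thm:main}(1) remains valid for them.

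Let $(Y,\Gamma)$ be a $\Q$-factorial dlt modification of the normalization of $(X,\D)$. With the notation of Section \ref{ss:constants}, the pairs $(Y,\Gamma^-)$ and $(Y,e\Gamma)$ are klt, locally stable over $B$, and relatively of log general type. They have relative canonical models by \cite{BCHM}. Let $f'\colon(X',\D')\to B$ be that of $(Y,\Gamma^-)$, with classes $L'$, $\lambda'_q$ and $\lambda'_{CM}$. Theorem \ref{thm:known}(1), applied to the other model, shows that $K_{Y/B}+e\Gamma$ is pseudoeffective. By \eqref{eq:minus},
\[
\tfrac12(K_{Y/B}+\Gamma)+\tfrac12(K_{Y/B}+e\Gamma)\le K_{Y/B}+\Gamma^-\le K_{Y/B}+\Gamma.
\]
Taking volumes gives
\begin{equation}\label{eq:lower}
2^{-n-d}L^{n+d}\le(L')^{n+d}\le L^{n+d}.
\end{equation}

Let $T\to B$ be a curve meeting a suitable dense open set. Then $X'_T$ is the relative canonical model of $(Y_T,\Gamma^-_T)$, because both are stable and they agree generically. So \eqref{eq:lower} also holds over $T$, with $d=1$. By \cite{BDPP}, the classes $\lambda_{CM}-\lambda'_{CM}$ and $\lambda'_{CM}-2^{-n-1}\lambda_{CM}$ are pseudoeffective.

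The coefficients of $\D'$ lie in the finite set $I=\frac1{p_0}\Z\cap[0,1]$. Let $c=c(n,I)$. By \cite{HMX}, we can fix a multiple $q>c$ of $p_0$, depending only on $n$ and $I$, such that $|qL'|$ is birational on each component of the general fiber.

(1) If $f$ has maximal variation, then $\lambda'_{CM}$ is big. By Theorem \ref{thm:main}(1), the Cartier divisor $\lambda'_q$ is nef and big, so $(\lambda'_q)^d\ge1$. The same theorem gives
\[
\lambda_{CM}^d\ge(\lambda'_{CM})^d\ge\Big(\frac{(n+1)!}{(q+c)^{n+1}}\Big)^d.
\]

(2) By \eqref{eq:lower}, $L'$ is big on some component of $X'$. Replace $X'$ by this component, and $B$ by the Stein factorization. The generic fiber is klt, so there is no null stratum. Let $Z$ be the closure of the birational image of $X'$ in $\P(\E_q(f'))$. By Proposition \ref{prop:null}(1), the nef Cartier divisor $\xi|_Z$ is big. On a common resolution of $X'$ and $Z$, the class $qL'-\xi$ is effective. Therefore
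\[
q^{n+d}L^{n+d}\ge(qL')^{n+d}\ge\xi^{n+d}\cdot Z\ge1.
\]
We can take $\delta=\min\{1/q,\ (n+1)!/(q+c)^{n+1}\}$.
\end{proof}

\section{Examples}\label{s:examples}

Both examples are families of stable toric pairs, of the kind studied by Alexeev \cite{Ale02}.

\begin{example}[The klt hypothesis cannot be dropped for small $q$]
Let $k,m\ge1$ be integers, and put $n=2k$. Consider
\[
X=\{u\,x_0\cdots x_k=v\,y_0\cdots y_k\}\subset\P^{2k+1}\times\P^1_{u:v},
\]
with its projection $f$ to $\P^1$. On $X$ put
\[
D=\{x_0\cdots x_k=y_0\cdots y_k=0\},\qquad H=\Big\{\sum x_i+\sum y_i=0\Big\},\qquad\D=D+\tfrac1mH.
\]
By adjunction, $K_{X/\P^1}\sim\O(-k-1,1)$. The divisor of $x_0\cdots x_k$ is $D+\{v=0\}$, so $D\sim\O(k+1,-1)$. Hence $mL\sim\O(1,0)$.

We check that the family is stable. The fibers over $uv=0$ are semi-snc, because the $2k+3$ hyperplanes involved are in general position. Any other fiber $X_t$ is a normal toric variety with toric boundary $D_t$. Its boundary orbits are tori of coordinate subspaces, and $H$ is transversal to them. In the open orbit, $H_t$ can be singular only at the point $x_i=1$, $y_i=-1$. There its quadratic part is $\sum dx_i^2-\sum dy_i^2$ on the tangent space of the hyperplane, which is non-degenerate. So $(X_t,D_t+H_t)$ is lc.

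We have $L^{n+1}=m^{-n-1}>0$, so the variation is maximal. For $q=jm$, the divisor $q\D$ is integral and there is an exact sequence
\[
0\to H^0\big(\P^{2k+1},\O(j-k-1)\big)\otimes\O_{\P^1}(-1)\to H^0\big(\P^{2k+1},\O(j)\big)\otimes\O_{\P^1}\to\E_q\to0.
\]
Thus $\E_{jm}$ is a non-zero trivial bundle for $1\le j\le n/2$. For $k=1$ and $m=q$, we get a pencil of quadric surfaces with $\E_q\cong\O^{\oplus4}$. For $m=1$, the boundary is reduced and $\lambda_q$ is trivial for all $q\le n/2$. For $k=2$ and $m=q$, both $\E_q$ and $\E_{2q}$ are trivial.
\end{example}

\begin{example}[The threshold $nm+1$]
Let $n,q\ge2$, and let $\Pi\subset\R^n$ be the convex hull of
\[
0,\quad(n-1)e_1,\ \dots,\ (n-1)e_n,\quad e_1+\dots+e_n.
\]
This is a bipyramid over a simplex, so its facets are simplices. It lies in $n$ times the standard simplex, so it has no interior lattice point. Let $(Z,\partial Z)$ be the associated polarized toric pair, and let $H_t$ be the divisor of the section
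\[
1+x_1^{n-1}+\dots+x_n^{n-1}+t\,x_1\cdots x_n.
\]
Up to the torus action, a general $H_t$ is a general member of the free linear system spanned by the vertices of $\Pi$. So $(Z,\partial Z+\frac1qH_t)$ is an lc stable pair for general $t$. Stable reduction \cite[Theorem 2.51]{Kol23} gives a stable family over a projective curve with these general fibers. It has maximal variation, because $t^{n-1}$ is invariant under the torus, which has finite index in the automorphism group of $(Z,\partial Z)$.

Each component of $\partial Z$ gives a stratum, whose normalization is a stable family by adjunction. The facets of $\Pi$ are simplices, so the general fibers of this family are identified by the torus action. Its Chow--Mumford degree is therefore zero, which means that the stratum is null.

On a general fiber $qL\sim H_t$. Since $\Pi$ has no interior lattice point, no non-zero section of $qL$ vanishes on all of $\partial Z$. Hence $\E_q^+=0\ne\E_q$, and $\deg\lambda_q=0$ by Theorem \ref{thm:small}(3).

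Finally, $\frac1{n-1}\Pi$ contains the standard simplex, so $m=q/(n-1)$ is admissible. Thus $\lambda_q$ can have degree zero for $q=(n-1)m$, with $q\D$ integral and maximal variation. Under these two conditions, Theorem \ref{thm:curve} gives positive degree whenever $q>nm+1$. We do not determine the best threshold between the two values.
\end{example}

\end{document}
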